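\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cen}{\textup{C}}
\newcommand{\Nor}{\textup{N}}
\newcommand{\OO}{\textup{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Sylow $3$-subgroups and character fields of cut groups]{Sylow $3$-subgroups and character fields of finite groups with only trivial central units}
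\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 20C15, 20D20}
\keywords{integral group rings, central units, \cut\ groups, inverse semi-rational groups, Sylow subgroups, fields of values}

\begin{document}

\begin{abstract}
A finite group is called cut if all central units of its integral group ring are trivial. We construct a solvable cut group whose Sylow $3$-subgroups are not cut, which answers a question of B\"achle, Caicedo, Jespers and Maheshwary in the negative. In the positive direction, we prove that a Sylow $3$-subgroup of a $3$-solvable cut group is cut if its nilpotency class is at most $2$. We also show that the upper bound $2^5$ for the degree of the field generated by the character table of a solvable cut group is attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The group $\Z(\U(\ZZ G))$ of central units of $\ZZ G$ always contains $\pm\Z(G)$. Following \cite{BMP17}, we say that $G$ is a \emph{\cut\ group} if it contains nothing else. J.~Ritter and S.K.~Sehgal \cite{RS90} translated this into a condition on conjugacy classes, and D.~Chillag and S.~Dolfi \cite{CD10} studied the same groups under the name inverse semi-rational. In terms of characters, $G$ is \cut\ precisely when the values of each irreducible character generate $\QQ$ or an imaginary quadratic field. So these groups generalize rational groups. A recent account of the subject is \cite{CM25}.

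A non-trivial $p$-group can be \cut\ only for $p\in\{2,3\}$, and Sylow $2$-subgroups are known not to inherit the property \cite[Section~6]{BCJM21}. For $p=3$ the evidence pointed the other way. Let $G$ be \cut\ and $P\in\Syl_3(G)$. A.~B\"achle, M.~Caicedo, E.~Jespers and S.~Maheshwary \cite[Section~6]{BCJM21} proved that $P$ is \cut\ if it is abelian or normal, if $G$ is supersolvable, Frobenius, simple or $3$-solvable of $3$-length one, and if $|G|$ is odd and $\OO_3(G)$ is abelian. They also checked all groups of order at most $2000$. N.~Grittini \cite{Gri20} removed the condition on $\OO_3(G)$ for groups of odd order. Work of G.~Navarro and P.H.~Tiep \cite{NT19} implies that $P/P'$ is always \cut, see \cite{Bac19}. Whether $P$ itself is always \cut\ was asked in \cite[Question~6.8]{BCJM21}, and again in \cite[Question~2]{Bac19} and \cite[Question~1]{CM25}.

After the preliminaries in Section~\ref{sect:prelim}, we settle this question in Section~\ref{sect:counter}.

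\begin{maintheorem}\label{main:counter}
There is a solvable \cut\ group $G$ of order $2^2\cdot 3^{17}$, with $G/\OO_3(G)\simeq A_4$, whose Sylow $3$-subgroups are not \cut.
\end{maintheorem}

Some hypothesis is therefore needed. In Section~\ref{sect:class2} we add a new case to the list above. It is the counterpart for the prime $3$ of a theorem of I.M.~Isaacs and Navarro on Sylow $2$-subgroups of solvable rational groups \cite[Theorem~A]{IN12}.

\begin{maintheorem}\label{main:class2}
Let $G$ be a $3$-solvable \cut\ group and $P\in\Syl_3(G)$. If $P$ has nilpotency class at most $2$, then $P$ is \cut.
\end{maintheorem}

Finally, in Section~\ref{sect:galois} we turn to a global property. By \cite[Theorem~3.1]{BCJM21}, the Galois actions on the irreducible characters and on the conjugacy classes of a \cut\ group $G$ are permutation isomorphic. The group induced on either set is $\Gal(\QQ(G)/\QQ)$, where $\QQ(G)$ is the field generated by the character table. For solvable $G$ its order is at most $2^5$, while the examples in \cite[Section~3]{BCJM21} reach only $2^3$. We close this gap.

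\begin{maintheorem}\label{main:galois}
There is a solvable \cut\ group $G$ with $\QQ(G)=\QQ(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5,\sqrt7)$. Hence the maximum of $[\QQ(G):\QQ]$ over all solvable \cut\ groups is $2^5$.
\end{maintheorem}

None of the proofs uses computer calculations.

\section{Notation and Preliminaries}\label{sect:prelim}

All groups are finite. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. The stabilizer of a point $u$ under the action of a group $L$ is $L_u$. For $\chi\in\Irr(G)$ and $x\in G$, the fields $\QQ(\chi)$ and $\QQ_G(x)$ are generated by the corresponding row and column of the character table. We fix a primitive ninth root of unity $\zeta$ and put $\omega=\zeta^3$.

Galois automorphisms are taken in the $n$th cyclotomic field, where $n$ is a common multiple of the orders of the groups at hand. For $j$ coprime to $n$, the automorphism $\sigma_j$ raises $n$th roots of unity to the $j$th power. It fixes $\QQ_G(x)$ pointwise if and only if $x^j$ is conjugate to $x$ in $G$. The element $x$ is \emph{rational in $G$} if $\QQ_G(x)=\QQ$, and $G$ is \emph{rational} if $\QQ(G)=\QQ$.

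\begin{proposition}[{see \cite[Propositions~2.1 and~3.2]{BCJM21}}]\label{prop:equiv}
Each of the following conditions is equivalent to $G$ being \cut.
\begin{enumerate}
\item For every $x\in G$, each generator of $\langle x\rangle$ is conjugate to $x$ or to $x^{-1}$.
\item For every $\chi\in\Irr(G)$, the field $\QQ(\chi)$ is $\QQ$ or imaginary quadratic.
\item For every $x\in G$, the field $\QQ_G(x)$ is $\QQ$ or imaginary quadratic.
\end{enumerate}
\end{proposition}

In particular, quotients of \cut\ groups are \cut. Since $-1$ and $4$ generate the units modulo any power of $3$, a $3$-group in which every $x$ is conjugate to $x^4$ is \cut.

Both of our constructions have the following form. A group $L$ acts from the left on an additive abelian group $U$, hence also on its character group $\widehat U$, and we consider $\widehat U\rtimes L$. For $u\in U$ and $\psi\in\Irr(L_u)$, let $\chi_{u,\psi}$ be the character of this group induced from the character $ah\mapsto a(u)\psi(h)$ of $\widehat U\rtimes L_u$.

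\begin{lemma}\label{lem:little}
With this notation the following hold.
\begin{enumerate}
\item The $\chi_{u,\psi}$ are exactly the irreducible characters of $\widehat U\rtimes L$. We have $\chi_{u,\psi}=\chi_{u',\psi'}$ if and only if some $g\in L$ satisfies $gu=u'$ and $\psi'(ghg^{-1})=\psi(h)$ for all $h\in L_u$.
\item $\sigma_j\circ\chi_{u,\psi}=\chi_{ju,\,\sigma_j\circ\psi}$.
\item If $2U=0$, then $\QQ(\chi_{u,\psi})=\QQ(\psi)$.
\item If $D$ is an elementary abelian $3$-group and $H$ has exponent dividing $6$, then every semidirect product $D\rtimes H$ satisfies $\QQ(D\rtimes H)\subseteq\QQ(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the method of little groups of Wigner and Mackey \cite[Section~8.2]{Ser77}. Part (2) holds because induction commutes with Galois conjugation, and (3) follows from (1) and (2). For (4) take $U=\widehat D$. The characters that are being induced then have their values in $\QQ(\omega)$.
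\end{proof}

\section{Sylow $3$-subgroups of \cut\ groups}\label{sect:counter}

By \cite[Lemma~6.1]{BCJM21}, a $3$-element $x$ of a \cut\ group is conjugate to $x^4$ in at least one Sylow $3$-subgroup containing it. We construct a \cut\ group in which this fails for some $x$ in another such subgroup.

Regard $\FF_3^3$ as a ring under coordinatewise multiplication, with standard basis $b_1,b_2,b_3$ and identity $\one=(1,1,1)$. For $a\in\FF_3^3$ put
\[ |a|=a_1+a_2+a_3\in\FF_3,\qquad \tau a=(a_3,a_1,a_2). \]
The kernel of $\tau-1$ consists of the \emph{constant} vectors, that is, the multiples of $\one$. Its image consists of the vectors $a$ with $|a|=0$, and these include the constant ones. Let
\[ U=\{(s,r,v,w)\in \ZZ/9\ZZ\oplus\FF_3^3\oplus\FF_3^3\oplus\FF_3^3\ :\ s\equiv |r| \bmod 3\}, \]
an abelian group of order $3^{10}$. Let $V$ be the four-group of all $\varepsilon\in\{\pm1\}^3\subseteq\FF_3^3$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. As $4$ has order $3$ modulo $9$, the following formulas define automorphisms of $U$, for $d,e\in\FF_3^3$ and $\varepsilon\in V$:
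\begin{align*}
\delta(d,e)\colon\ (s,r,v,w)&\mapsto \bigl(4^{|d|}s,\ r+(\tau-1)(ev),\ v,\ w+dv\bigr),\\
\varepsilon\colon\ (s,r,v,w)&\mapsto (s,\ r,\ \varepsilon v,\ \varepsilon w),\\
t\colon\ (s,r,v,w)&\mapsto (4s,\ \tau r,\ \tau v,\ \tau w).
\end{align*}
The map $\delta\colon\FF_3^3\oplus\FF_3^3\to\Aut(U)$ is a homomorphism, and evaluating at the elements $(0,0,b_i,0)$ shows that it is injective. Call its image $D$. Direct substitution gives
\begin{equation}\label{eq:rel}\tag{R}
t^3=1,\qquad t\varepsilon t^{-1}=\tau\varepsilon,\qquad \varepsilon\,\delta(d,e)\,\varepsilon^{-1}=\delta(d,\varepsilon e),\qquad t\,\delta(d,e)\,t^{-1}=\delta(\tau d,\tau e).
\end{equation}
So $V\langle t\rangle\simeq A_4$ normalizes $D$. It acts faithfully on the coordinate $v$, which $D$ fixes. Set
\[ L=D\rtimes V\langle t\rangle,\qquad Q=D\rtimes\langle t\rangle,\qquad G=\widehat U\rtimes L,\qquad P=\widehat U\rtimes Q. \]
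Then $|G|=3^{10}\cdot3^6\cdot12=2^2\cdot3^{17}$, we have $\OO_3(G)=\widehat UD$ with quotient $A_4$, and $P\in\Syl_3(G)$. By \eqref{eq:rel}, the subgroup $Z=\langle\delta(0,\one)\rangle$ of order $3$ is central in $Q$. Theorem~\ref{main:counter} follows from the next result.

\begin{theorem}\label{theo:counter}
We have $\QQ(G)=\QQ(\omega)$ and $\QQ(P)=\QQ(\zeta)$. Thus $G$ is \cut\ and $P$ is not. More precisely, $\Z(\U(\ZZ P))$ has rank $12$.
\end{theorem}

The idea is as follows. We have to move each $u=(s,r,v,w)$ of order $9$ to $4u=(4s,r,v,w)$. This can be done inside $D$ unless all entries of $v$ are non-zero. Each of the eight remaining vectors $v$ is fixed by an element of order $3$ of $A_4$, which then does the job, but only two of them are fixed by $t$. The coordinate $r$ keeps the stabilizer of $u$ inside $DV$ when $v=0$.

Call $u=(s,r,v,w)$ \emph{exceptional} if $3\nmid s$ and $v$ is a non-constant vector in $\{\pm1\}^3$. For $J\in\{L,Q\}$, call $u$ \emph{good for $J$} if $\QQ(J_u)\subseteq\QQ(\omega)$ and some $y\in\Cen_J(J_u)$ satisfies $yu=4u$. Being good for $J$ depends only on the $J$-orbit of $u$.

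\begin{lemma}\label{lem:good}
Every element of $U$ is good for $L$, and every non-exceptional element is good for $Q$.
\end{lemma}

\begin{proof}
Let $J\in\{L,Q\}$ and write $J=D\rtimes H$, with $H=V\langle t\rangle$ or $H=\langle t\rangle$. The subgroup $J_0=J\cap DV$ has exponent dividing $6$, so the characters of all its subgroups have values in $\QQ(\omega)$. Let $u=(s,r,v,w)$. We distinguish three cases, which cover all non-exceptional elements.

\emph{Case 1: $3\mid s$.} Here $4u=u$, so we take $y=1$ and only need $\QQ(J_u)\subseteq\QQ(\omega)$. We may assume $J_u\not\leqslant J_0$. Then $v$ is fixed by a subgroup of order $3$ of $H$. After replacing $u$ by an $H$-conjugate, this subgroup is $\langle t\rangle$, so $v=\kappa\one$ with $\kappa\in\FF_3$.

If $\kappa=0$, then $D$ fixes $u$. Hence $J_u=D\rtimes H_u$ and Lemma~\ref{lem:little}(4) applies.

Let $\kappa=\pm1$. As $|r|=0$, we can write $r=(\tau-1)e$. Applying $\delta(-\kappa w,-\kappa e)$, we may assume $u=(s,0,v,0)$. The stabilizer of $v$ in $H$ is $\langle t\rangle$, which fixes $u$, and $D_u=Z$. So $J_u=Z\times\langle t\rangle$ has exponent $3$.

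\emph{Case 2: $3\nmid s$ and $v_i=0$ for some $i$.} Let $g\in J\setminus J_0$. If $v\ne0$, then $g$ moves $v$, because it shifts the support of $v$ cyclically. If $v=0$, then $g$ replaces $r$ by $\tau^{\pm1}r$, which differs from $r$ because $|r|\neq0$. Hence $J_u\leqslant J_0$. The element $y=\delta(b_i,0)$ is central in $J_0$ by \eqref{eq:rel}. Since $b_iv=0$, it satisfies $yu=(4s,r,v,w)=4u$.

\emph{Case 3: $3\nmid s$ and $v=\kappa\one$ with $\kappa=\pm1$.} Applying $\delta(-\kappa w,0)$, we may assume $w=0$. The stabilizer of $v$ in $J$ is $Q$, and
\[ \delta(d,e)\,t^k u=\bigl(4^{|d|+k}s,\ \tau^kr+\kappa(\tau-1)e,\ v,\ \kappa d\bigr). \]
Suppose this equals $u$. The last coordinate gives $d=0$, then the first gives $3\mid k$, and then the second shows that $e$ is constant. Thus $J_u=Z$. The element $y=\delta(0,-\kappa r)\,t$ of $Q$ centralizes $Z$, and the displayed formula gives $yu=(4s,r,v,0)=4u$.

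It remains to treat an exceptional $u$ for $J=L$. Put $\kappa=v_1v_2v_3$. Then $\varepsilon=\kappa v$ lies in $V$ and $\varepsilon v=\kappa\one$, so $\varepsilon u$ falls under Case~3.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Let $u$ be exceptional. Then $|Q_u|=3$, and $ju$ lies in the $Q$-orbit of $u$ only if $j\equiv1\bmod 9$.
\end{lemma}

\begin{proof}
Let $u=(s,r,v,w)$ and suppose $gu=ju$ with $g\in Q$. Since $Q$ preserves $s$ modulo $3$, we have $j\equiv1\bmod3$. So $gu=(js,r,v,w)$. As $v$ is not constant, $g$ lies in $D$, say $g=\delta(d,e)$. The last coordinate gives $dv=0$, whence $d=0$. Now the first coordinate gives $js=s$, so $j\equiv1\bmod9$. The second coordinate says that $ev$ is constant, which holds for exactly three vectors $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
Let $u$ be good for $J\in\{L,Q\}$ and let $\psi\in\Irr(J_u)$. The character $\chi_{u,\psi}$ of $\widehat U\rtimes J$ has its values in $\QQ(\zeta)$. For $j\equiv4\bmod9$ the automorphism $\sigma_j$ fixes $\psi$, so Lemma~\ref{lem:little} yields
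\[ \sigma_j\circ\chi_{u,\psi}=\chi_{4u,\psi}=\chi_{u,\psi}. \]
The last equality uses an element $y\in\Cen_J(J_u)$ with $yu=4u$. Hence $\QQ(\chi_{u,\psi})\subseteq\QQ(\omega)$. Lemma~\ref{lem:good} now gives $\QQ(G)\subseteq\QQ(\omega)$, with equality because $G$ has a quotient of order $3$.

The same argument covers all irreducible characters of $P$ except the $\chi_{u,\psi}$ with $u$ exceptional. By Lemmas~\ref{lem:exceptional} and~\ref{lem:little}, such a character has its values in $\QQ(\zeta)$ and is fixed by no non-trivial automorphism of this field. So its field of values is $\QQ(\zeta)$. By Proposition~\ref{prop:equiv}, $G$ is \cut\ and $P$ is not.

There are $6\cdot9\cdot6\cdot27=12\cdot3^6$ exceptional elements, and their $Q$-orbits have length $3^6$. They give $12\cdot3=36$ characters of $P$, which form six Galois orbits. The center of $\QQ P$ is therefore a product of six copies of $\QQ(\zeta)$ and of copies of $\QQ$ and $\QQ(\omega)$. The center of $\ZZ P$ is an order in it, so its unit group has rank $6\cdot2=12$ by Dirichlet's unit theorem.
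\end{proof}

\begin{remark}
The failure can be seen on a single element. Let $x\in\widehat U$ be given by $x(s,r,v,w)=\zeta^s\omega^{w_1+w_2-w_3}$, and suppose $x\circ g=x^4$ with $g=\delta(d,e)t^k\in Q$. Evaluating at the elements $(0,0,0,w)$ gives $3\mid k$, and evaluating at the elements $(0,0,v,0)$ then gives $d=0$. But now $x\circ g=x\ne x^4$. So $x$ and $x^4$ are not conjugate in $P$. In $G$ we have $x\circ\varepsilon t\varepsilon=x^4$ for $\varepsilon=(-1,-1,1)$.
\end{remark}

\begin{remark}
A Sylow $3$-subgroup of a counterexample cannot be normal. So the indices $[G:P]=4$ and $[G:\OO_3(G)]=12$ are as small as possible. The $3$-length of $G$ is $2$, which is also minimal by \cite[Proposition~6.3]{BCJM21}. We do not claim that $|G|$ is minimal. The direct powers $G^m$ are \cut, so the rank of $\Z(\U(\ZZ P))$ is unbounded as $P$ runs through the Sylow $3$-subgroups of solvable \cut\ groups.
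\end{remark}

Our construction leaves two weaker forms of the original question open.

\begin{question}
Is $[\QQ(P):\QQ]$ bounded for Sylow $3$-subgroups $P$ of \cut\ groups? Are the Sylow $3$-subgroups of rational groups \cut?
\end{question}

\section{Sylow $3$-subgroups of class $2$}\label{sect:class2}

Isaacs and Navarro \cite{IN12} showed that a Sylow $2$-subgroup of a solvable rational group need not be rational, but that it is if its class is at most $2$. We now prove that the second half of this picture also holds for \cut\ groups and the prime $3$. The notation of Section~\ref{sect:counter} is no longer in force. Besides standard facts on coprime action \cite[Chapter~8]{KS04}, we use three known results.
\begin{enumerate}
\item[(a)] If $G$ is \cut\ and $P\in\Syl_3(G)$, then $\Z(P)$ has exponent dividing $3$ \cite[Lemma~6.2]{BCJM21}.
\item[(b)] If $G$ is $3$-solvable and $\OO_{3'}(G)=1$, then $\Cen_G(\OO_3(G))\leqslant\OO_3(G)$ \cite[Theorem~6.3.2]{Gor80}. In particular, a $3$-solvable group with abelian Sylow $3$-subgroups has $3$-length at most $1$.
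\item[(c)] If a group $X$ of odd order with $\OO_3(X)=1$ acts faithfully on an $\FF_3$-vector space, then no element $g\neq1$ of $X$ satisfies $(g-1)^2=0$ on that space \cite[Theorems~3.8.3 and~3.8.4]{Gor80}.
\end{enumerate}

The \cut\ property also enters through elements of mixed order.

\begin{lemma}\label{lem:mixed}
Let $G$ be \cut, and let $q\in G$ be a $3$-element commuting with a $3'$-element $w$. Then there is a $3$-element $g\in\Cen_G(w)$ with $q^g=q^4$.
\end{lemma}

\begin{proof}
Choose $j$ congruent to $2$ modulo the order of $q$ and to $1$ modulo the order of $w$. By Proposition~\ref{prop:equiv}, $(qw)^h=(qw)^{\pm j}$ for some $h\in G$. Then $h^2$ centralizes $w$ and conjugates $q$ to $q^4$. This automorphism of $\langle qw\rangle$ has $3$-power order, so the $3$-part of $h^2$ induces it as well.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let a $3$-group $Q$ act on a $3'$-group $W$, with $W=[W,Q]$ and $Q/\Cen_Q(W)$ elementary abelian. Let $B$ be a finite $\FF_3[W\rtimes Q]$-module, faithful for $W$, with $B=[B,W]$ and $[B,Q,Q]=0$. Then:
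\begin{enumerate}
\item $W$ is a $2$-group.
\item If $q,y\in Q$ and $y$ centralizes $\Cen_W(q)$, then $[B,y]\leqslant[B,q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R$ be a $Q$-invariant Sylow subgroup of $W$ for an odd prime. On any composition factor of the $RQ$-module $B$, the group $RQ$ induces a group of odd order without non-trivial normal $3$-subgroups. By (c), $Q$ acts trivially on each such factor, and hence so does $[R,Q]$. Being a $3'$-group, $[R,Q]$ then acts trivially on $B$, so $[R,Q]=1$. Thus $\Cen_W(Q)$ has $2$-power index, and $W=\Cen_W(Q)T$ for a $Q$-invariant $T\in\Syl_2(W)$. It follows that $W=[W,Q]=[T,Q]\leqslant T$.

(2) Let $N$ run through the subgroups of index $3$ in $Q$ that contain $\Cen_Q(W)$, and put
\[ W_N=[\Cen_W(N),Q],\qquad B_N=[B,W_N]. \]
Both are $Q$-invariant. The $Q$-module $W/\Phi(W)$ is a direct sum of non-trivial irreducible modules. The kernel of $Q$ on such a summand is one of the subgroups $N$, and by coprime action the image of $W_N$ contains that summand. So the $W_N$ generate $W$, and $B=[B,W]=\sum_NB_N$.

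The subspace $[B,N]$ is invariant under $\Cen_W(N)$ and centralized by $Q$. It is therefore centralized by $W_N$, and
\[ [B_N,N]\leqslant B_N\cap\Cen_B(W_N)=0. \]
Hence $Q$ acts on $B_N$ through $Q/N$, so that $[B_N,g]=[B_N,Q]$ for all $g\in Q\setminus N$.

Suppose $[B_N,y]\neq0$. Then $y\notin N$ and $W_N\ne1$. If $q$ were in $N$, then $\Cen_W(N)\leqslant\Cen_W(q)$ would be centralized by $\langle N,y\rangle=Q$, contrary to $W_N\neq1$. So $q\notin N$ and $[B_N,y]=[B_N,q]$. Summing over $N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:class2}]
Passing to a quotient, we may assume $\OO_{3'}(G)=1$. Put $M=\OO_3(G)$. By (b) we have $P'\leqslant\Z(P)\leqslant\Z(M)$. By (a), all $x,y\in P$ satisfy
\[ (xy)^3=x^3y^3[y,x]^3=x^3y^3,\qquad [x^3,y]=[x,y]^3=1. \]
So cubing is a homomorphism $P\to\Z(P)$, and $P/M$ is elementary abelian.

We first describe the normal closure $K$ of $P$ in $G$, which contains all $3$-elements of $G$. By (b), $K/M$ has a normal $3$-complement. By the Schur--Zassenhaus theorem it has the form $MW/M$ for a $3'$-group $W$, and $K=M\Nor_K(W)$ by the Frattini argument. Let $Q\in\Syl_3(\Nor_K(W))$. Replacing $P$ by a conjugate, we may assume $P=MQ$. Then $K=MWQ$ and $M\cap Q=\Nor_M(W)=\Cen_M(W)$. Thus $Q/\Cen_Q(W)$ is a quotient of $P/M$, and so is elementary abelian. The subgroup $M[W,Q]Q$ is normal in $K$ and contains $P$, so it equals $K$. Hence $W=[W,Q]$.

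The group $P$ centralizes $M/\Z(M)$ and the normal subgroup $\{m^3: m\in M\}$ of $G$. So $K$ centralizes both. Therefore $B=[M,W]$ lies in $\Z(M)$, and $[m,w]^3=m^{-3}(m^3)^w=1$ for $m\in M$ and $w\in W$. Thus $B$ is an elementary abelian normal subgroup of $K$. Coprime action gives $M=B\Cen_M(W)$, $B=[B,W]$ and $\Cen_B(W)=1$. Consequently
\[ K=B\rtimes WQ,\qquad P=B\rtimes Q. \]
As $\Cen_W(B)$ centralizes $M$, it is trivial by (b). Also $[B,Q,Q]=1$, since $P$ has class at most $2$. So Lemma~\ref{lem:quadratic} applies.

Now let $x=bq\in P$ with $b\in B$ and $q\in Q$. The $2$-group $C=\Cen_W(q)$ is $Q$-invariant, because $Q$ acts on $W$ through an abelian group. Write $C/\Phi(C)$ as a direct sum of irreducible $Q$-modules, and choose $w\in C$ with a non-zero component in every summand. An element of $Q$ that fixes $w\Phi(C)$ has non-zero fixed points in each summand. These form a submodule, so the element centralizes $C/\Phi(C)$, and hence it centralizes $C$.

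Lemma~\ref{lem:mixed} provides $g\in K$ with $q^g=q^4$ and $w^g=w$. Applying the projection $K\to WQ$, we may assume $g=cy$ with $c\in W$ and $y\in Q$. Projecting further to $Q$ gives $q^y=q^4=q^{cy}$, so $c\in C$. Thus $y$ fixes $w\Phi(C)$ and therefore centralizes $C$. By Lemma~\ref{lem:quadratic}(2), there is $b'\in B$ with $[b,y]=[b',q]$. Commutators in $P$ are multiplicative in both arguments, so
\[ [x,yb']=[b,y]\,[q,y]\,[q,b']=[q,y]=q^3=x^3. \]
Hence $x$ is conjugate to $x^4$ in $P$, and $P$ is \cut.
\end{proof}

\section{Character fields of solvable \cut\ groups}\label{sect:galois}

J.~Tent \cite{Ten12} bounded $[\QQ(G):\QQ]$ for solvable groups whose irreducible characters are all rational or quadratic. (Quadratic fields of values of solvable groups are also the topic of the preprint \cite{DT26}, whose full text we have not seen.) By a theorem of B\"achle \cite[Theorem~1.2]{Bac18}, a solvable \cut\ group $G$ is a $\{2,3,5,7\}$-group. No other prime can ramify in $\QQ(G)$, and this field is generated by quadratic fields. Hence
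\begin{equation}\label{eq:field}\tag{F}
\QQ(G)\subseteq\QQ(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5,\sqrt7),
\end{equation}
which is the bound $2^5$ of \cite[Section~3]{BCJM21}. To attain it we cannot use direct products, since a product of characters with two different quadratic fields has a field of degree $4$. The following construction takes their place.

\begin{proposition}\label{prop:glue}
Let $K_1,\dots,K_k$ be subgroups of index $2$ in a group $X$. There is a group $G$, having a normal $2$-subgroup with quotient $X$, such that the fields of values of the irreducible characters of $G$ are exactly those of the irreducible characters of $X,K_1,\dots,K_k$.
\end{proposition}

\begin{proof}
Let $\gamma_i\colon X\to\FF_2$ be the homomorphism with kernel $K_i$, and put $\Delta(x)=\diag(\gamma_1(x),\dots,\gamma_k(x))$. Let $E$ be the additive group of $k\times k$ matrices over $\FF_2$ with zero diagonal. The group $L=X\times E$ acts on $U=\FF_2^k\oplus\FF_2^k$ by
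\[ (x,e)\cdot(v,w)=(v,\ w+\Delta(x)v+ev). \]
Set $G=\widehat U\rtimes L$. The stabilizer of $u=(v,w)$ is $L_u=\{(x,e): ev=\Delta(x)v\}$. Put $E(v)=\{e\in E: ev=0\}$.

If $v=0$, then $L_u=X\times E$. If $v$ is the $i$th standard basis vector, then the $i$th entry of $ev$ is zero while $\Delta(x)v=\gamma_i(x)v$. So $L_u=K_i\times E(v)$. If $v$ has at least two non-zero entries, then $e\mapsto ev$ maps $E$ onto $\FF_2^k$. With a linear right inverse $\iota$ of this map, $(x,e)\mapsto(x,e+\iota(\Delta(x)v))$ is an isomorphism $X\times E(v)\to L_u$. Since elementary abelian $2$-groups are rational, the claim follows from Lemma~\ref{lem:little}(3).
\end{proof}

To find suitable subgroups of index $2$, we keep track of the classes that split. Let $\gamma\colon X\to\FF_2$ be a homomorphism, possibly zero, with kernel $K$. Call $x\in X$ \emph{$\gamma$-split} if $\Cen_X(x)\leqslant K$. If $x\in K$ is not $\gamma$-split, its classes in $K$ and $X$ coincide, so $\QQ_K(x)=\QQ_X(x)$.

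Suppose that $x$ is $\gamma$-split and rational in $X$. Then $\sigma_j\mapsto\gamma(g)$, where $x^g=x^j$, is a well-defined homomorphism from the Galois group to $\FF_2$. The fixed field of its kernel is $\QQ_K(x)$. So $\QQ_K(x)=\QQ(\sqrt d)$ for a non-zero rational number $d$, unique up to squares, which we call the \emph{type} of $x$.

Now let $X$ be a direct product and let $\gamma$ be a sum of homomorphisms defined on the factors. An element is then split if and only if all its components are. If the components are also rational, the associated homomorphisms on the Galois group add up, so the types multiply. On a rational factor where $\gamma$ vanishes, all elements are split of type $1$.

\begin{example}\label{ex:blocks}
We need four groups.
\begin{enumerate}
\item Let $X_1=\FF_7^2\rtimes T$ with $T=\{\diag(a,\pm a):a\in\FF_7^\times\}$. Define $\alpha,\alpha'\colon X_1\to T\to\FF_2$ as follows: $\alpha$ vanishes exactly when $a$ is a square, and $\alpha'$ vanishes exactly on the scalar matrices. Every element of $X_1$ is conjugate to some $x=vg$, where $g\in T$ fixes $v\in\FF_7^2$.

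If $v=0$, then $x^6=1$ and $T\leqslant\Cen_{X_1}(x)$, so $x$ is split for neither map. If $v\ne0$, then $g^2=1$, and for $j$ coprime to $42$ the scalar matrix $j$ conjugates $x^j=(jv)g$ to $x$. Hence $\QQ(X_1)=\QQ(\omega)$, as $X_1$ has a quotient of order $3$, and all split elements are rational. Their type is $-7$ for $\alpha$ and $1$ for $\alpha'$. The vector $(1,1)$ is split for both maps.

\item Let $X_2=D_8$, the dihedral group of order $8$, and let $\beta_2$ have cyclic kernel. This group is rational. The split elements are those of order $4$, and they have type $-1$.

\item Let $X_3$ be the group of maps $(a,b)\colon z\mapsto az+b$ on $\ZZ/8\ZZ$ with $a$ odd. For odd $j>0$ we have $(a,b)^j=(a,mb)$, where $m=1+a+\dots+a^{j-1}$ is odd. This is conjugate to $(a,b)$ by $(m,0)$, so $X_3$ is rational.

Let $\beta_3$ vanish exactly when $a=\pm1$. The element $(-1,b)$ commutes with $(5,-2b)$, and $(1,b)$ commutes with $(5,0)$ if $b$ is even. For odd $b$, the centralizer of $(1,b)$ is the group of translations. So the split elements are the $(1,b)$ with $b$ odd, and they have type $2$.

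\item Let $X_4$ be the Frobenius group $\FF_5^2\rtimes Q_8$, and let $\beta_4$ have kernel $\FF_5^2\rtimes\langle i\rangle$, where $i\in Q_8$ has order $4$. An element of order $4$ of $Q_8$ has eigenvalues $\pm2$. As $Q_8$ acts irreducibly, each of the six lines of $\FF_5^2$ is invariant under exactly one of the three subgroups of order $4$. Hence $X_4$ is rational.

The non-zero vectors are split. They have type $1$ if they are eigenvectors of $i$, and type $5$ otherwise. The remaining split elements are the conjugates of $i$, of type $-1$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem~\ref{main:galois}]
The group $X=X_1\times X_2\times X_3\times X_4$ is solvable and $\QQ(X)=\QQ(\sqrt{-3})$. Consider the following three non-zero homomorphisms $X\to\FF_2$. By Example~\ref{ex:blocks}, their split elements are rational in $X$, and exactly the listed types occur.
\[
\begin{array}{c|ccc}
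\text{homomorphism} & \alpha & \alpha+\beta_3 & \alpha'+\beta_2+\beta_4\\ \hline
\text{types} & -7 & -14 & -1,\ -5,\ 1
\end{array}
\]
Let $K_1,K_2,K_3$ be their kernels. The field of a non-split element of $K_i$ lies in $\QQ(\sqrt{-3})$. By the table, the field of a split element is $\QQ$ or imaginary quadratic. So $X,K_1,K_2,K_3$ are \cut\ by Proposition~\ref{prop:equiv}. Proposition~\ref{prop:glue} now provides a solvable \cut\ group $G$ with
\[ \QQ(G)=\QQ(\sqrt{-3},\sqrt{-7},\sqrt{-14},\sqrt{-1},\sqrt{-5})=\QQ(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5,\sqrt7). \]
By \eqref{eq:field}, no solvable \cut\ group has a larger field.
\end{proof}

\begin{remark}
It is asked in \cite[Question~1]{Bac19} whether $[\QQ(G):\QQ]$ is bounded over all \cut\ groups. We do not settle this for non-solvable groups.
\end{remark}

\end{document}
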